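# A short proof of the trace formula for state-integral cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis, Radchenko and Wheeler showed that certain matrices $\Omega_{A,B,\gamma}$ of one-dimensional state integrals form an $\mathrm{SL}_2(\mathbb Z)$-cocycle, whose trace at a hyperbolic fixed point is a finite sum of values of the finite quantum dilogarithm. We give a short proof. They derive the cocycle relation from a theory of $q$-difference equations at $|q|=1$. We derive it from one Cauchy integral, Liouville's theorem and a comparison of degrees. The trace is computed by a single contour shift.

## 1. Introduction

### 1.1 The theorem

Write $\mathbf e(z)=e^{2\pi i z}$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$ put $j=c\tau+d$, $\tilde\tau=\gamma\tau$, $q=\mathbf e(\tau)$ and $\tilde q=\mathbf e(\tilde\tau)$. For $z\in\mathbb C$ and $m,n\in\mathbb Z$ put

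$$x=q^m\,\mathbf e(z),\qquad y=\tilde q^{\,n}\,\mathbf e(z/j).\tag{1}$$

The modular quantum dilogarithm is the meromorphic continuation, from $\operatorname{Im}\tau>0$ to $j\notin\mathbb R_{\le0}$, of

$$\Phi(x,y)=j^{-1/2}\,\frac{(x;q)_\infty\,(\tilde q;\tilde q)_\infty}{(y;\tilde q)_\infty\,(q;q)_\infty}.\tag{2}$$

In the notation of [RW, GRW] this is $\nu\,\Phi_{\gamma,m,n}(z;\tau)$, where $\nu=\mu_\gamma\,\mathbf e((\tau-\tilde\tau)/24)$ and $\mu_\gamma$ is the multiplier of Dedekind's $\eta$.

From now on **$\tau$ is real and irrational, and $j>0$**. For $n=0$ define the Gaussian

$$\Theta(x,y)=(-1)^m\,\mathbf e\Big(\frac{cz^2}{2j}+\Big(m-\frac12+\frac1{2j}\Big)z+\frac{m(m-1)}2\tau\Big).\tag{3}$$

Let $A,B$ be integers with $AB(A-B)\ne0$, and suppose first that $B>0$. Put $J=\{l\in\mathbb Z:\min(A,0)<l\le\max(A,B)\}$, and define the $J\times J$ matrix $P$ by

$$\frac{(1-y)^Bx^A-(1-x)^By^A}{1-y/x}=\sum_{l,r\in J}x^l\,P_{lr}\,y^{r-1}.\tag{4}$$

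For $c\neq0$ the matrix of state integrals is $\Omega_{A,B,\gamma}(\tau)=MP$, where

$$M_{rl}=j^{-1/2}\sum_{m\bmod c}\int\Theta(x,y)^A\,\Phi(qx,y)^B\,y^{r-1-A}x^l\,dz\qquad(n=0).\tag{5}$$

The contours are described in §2.3. For $c=0$, $\Omega_{A,B,\gamma}$ is the identity. For $B<0$ the matrix is defined through the reflection formula, as in [GRW, §1.2]; this amounts to $\Omega_{A,B,\gamma}=\Omega_{A-B,-B,\gamma}$ (see §5).

Now let $\gamma$ be hyperbolic, meaning $\operatorname{tr}\gamma=N+2>2$, and let $\tau$ be either of its fixed points. Then $j=\varepsilon^{\pm1}$, where $\varepsilon>1$ is the larger eigenvalue of $\gamma$. The group $G_\gamma=\mathbb Z^2/\mathbb Z^2(1-\gamma)$ has order $N$. For $k=(k_1,k_2)\in\mathbb Z^2$ put

$$\langle k\rangle_\gamma=(-1)^{k_1+k_2+k_1k_2}\,\mathbf e\Big(\frac{-bk_1^2+(a-d)k_1k_2+ck_2^2}{2N}\Big),$$

and let $p_k$ be the pair (1) with

$$z=\frac{k_1\tau+k_2}{j^{-1}-1},\qquad m=k_1,\qquad n=0.$$

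The finite quantum dilogarithm of [RW] is given by $F^\pm_\gamma(k)=\Phi(p_k)$ for $k\ne0$ in $G_\gamma$, and $F^\pm_\gamma(0)=\varepsilon^{\pm1/2}$.

**Theorem** ([GRW, Theorems 3.2 and 1.2]). *Let $AB(A-B)\neq0$ and write $\Omega_\gamma=\Omega_{A,B,\gamma}$.*

*(a) For all $\gamma,\gamma'\in\mathrm{SL}_2(\mathbb Z)$ and every $\tau$ at which both sides are defined,*
$$\Omega_{\gamma\gamma'}(\tau)=\Omega_\gamma(\gamma'\tau)\,\Omega_{\gamma'}(\tau).$$

*(b) If $\gamma$ is hyperbolic and $\gamma\tau=\tau$, then, with $\pm$ the sign of $B$,*
$$\operatorname{tr}\Omega_\gamma(\tau)=\frac1{\sqrt{|G_\gamma|}}\sum_{k\in G_\gamma}\langle k\rangle_\gamma^A\,F^\pm_\gamma(k)^B .$$

At a fixed point, (a) gives $\Omega_{\gamma^n}(\tau)=\Omega_\gamma(\tau)^n$, so (b) computes all power sums of the eigenvalues. This is the form in which [GRW] use the theorem to prove that the eigenvalues are algebraic units.

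### 1.2 The previous proof, and what is new

Special cases of the cocycle relation were first obtained by factorising state integrals into $q$-series and using quadratic relations among those series [GZ, W]. The only proof of the general theorem that I know is the one in [GRW]. The theorem is theirs. What is new here is the proof.

**The cocycle relation.** The proof in [GRW, §§2 and 3.1] introduces a Jacobi variable and studies the $q$-difference equation satisfied by the defect of the relation. It needs:

- convergent Frobenius solutions of $q$-difference equations for almost all $|q|=1$;
- small-divisor estimates, resting on the Borel–Cantelli lemma and on results of Hardy–Littlewood, Lubinsky and Di Vizio;
- a companion-matrix identity, checked in three cases;
- a rigidity lemma for polynomial gauge transformations;
- two asymptotic computations, one of which passes to a $(B+1)$-fold integral using the Fourier transform of $\Phi$.

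Section 4 replaces all of this by one lemma about a Cauchy integral. The argument is the same for $A<0$, $0<A<B$ and $A>B$, and it applies directly at every irrational $\tau$.

**The trace.** Here I keep the idea of [GRW], which is to take residues along $x=y$. Their strip covers $G_\gamma$ $c$ times and, for $c\ge2$, contains poles of $\Phi$. They cut it into $c$ pieces, then reindex and recombine $c^2$ integrals. On the curve formed by the pairs (1), the single shift $(x,y)\mapsto(qx,qy)$ is enough. It sweeps out a strip that contains each element of $G_\gamma$ once and no pole of $\Phi$, and the computation becomes the one line (12).

No result of [GRW] is used. The only quoted inputs are three standard properties of $\Phi$, listed in §2.2, which the original proof also needs.

**Credit for ideas.** Evaluating a finite sum by shifting a quasi-periodic integrand goes back to Kronecker's treatment of Gauss sums. For quantum dilogarithms see [GK, Lemma 2.1], [RW] and the history in [AFK, §1.2]. Integration over $\mathbb R\times\mathbb Z/c$ is standard in complex Chern–Simons theory [D]. Characterising an integral by two inhomogeneous difference equations is Mordell's method [M]; see also [Z, Chapter 1].

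**Conventions.** Our statement differs from the printed text of [GRW] in three details.

1. We display the scalar factor $j^{-1/2}\nu^B$, which their definition omits. It is a scalar cocycle, and (b) requires it.
2. We define $P$ by (4), the identity used in their proof. This fixes the index set, and it fixes the sign of the second diagonal block, which differs by $(-1)^{B+1}$ from their list of entries.
3. They write $F^+$ for both signs of $B$. For $B<0$ this changes the term $k=0$, and §5 shows that $F^-$ is the correct choice.

## 2. Setup

We assume $B>0$ until §5.

### 2.1 The curve

Let $X\subset(\mathbb C^\times)^2$ be the group of all pairs (1). We have $1/j=a-c\tilde\tau$ and $\tau/j=d\tilde\tau-b$. Hence adding $(1,0,c)$ or $(\tau,-1,-d)$ to $(z,m,n)$ does not change $(x,y)$. This is also true for complex $\tau$, so these moves do not change $\Phi$. Since $\tilde\tau$ is irrational, they generate all coincidences among the pairs (1).

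Thus $X$ is a Riemann surface with local coordinate $z$, and $\Phi$ is a meromorphic function on it. The function

$$h=cz+mj-n$$

is also well defined on $X$. The shift $x\mapsto qx$ adds $j$ to $h$, and the shift $y\mapsto\tilde qy$ subtracts $1$. If $c\ne0$, then $X$ is the disjoint union of the $|c|$ planes given by $n=0$, $0\le m<|c|$, and $h$ is a coordinate on each.

### 2.2 The integrand

Directly from (2),

$$\Phi(qx,y)=\frac{\Phi(x,y)}{1-x},\quad \Phi(x,\tilde qy)=(1-y)\Phi(x,y),\quad \Phi(1,1)=j^{1/2},\quad\Phi(q,\tilde q)=j^{-1/2}.\tag{6}$$

We quote three facts. They are due to Faddeev [F] and, for general $\gamma$, to Garoufalidis, Kashaev and Zagier; see [RW, §2.2].

- **(F1)** The poles of $\Phi$ are the points $(q^m,\tilde q^n)$ with $n\le0<m$. Its zeros are those with $m\le0<n$. In particular it has neither in $-1<\operatorname{Re}h<j$.
- **(F2)** $\Phi(x,y)\,\Phi(q/x,\tilde q/y)=\Theta(x,y)^{-1}$. This is the transformation law of Jacobi's theta function [RW, Proposition 1].
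- **(F3)** For fixed $m,n$, we have $\Phi\to\nu$ as $z\to\infty$ in any sector $|\operatorname{Re}z|\le C\operatorname{Im}z$. This is classical for Faddeev's function [AK, Appendix A], and $\Phi/\nu$ is a finite product of such functions or their reciprocals [RW, Proposition 2].

By (F2), $\Theta$ is a function on $X$. By (6), it satisfies $\Theta(qx,y)=-x\,\Theta(x,y)$ and $\Theta(x,\tilde qy)=-y^{-1}\Theta(x,y)$. Put

$$\Psi=j^{1/2}\,\Theta^A\Phi^B,\qquad \rho(x)=\frac{(-x)^A}{(1-x)^B}.$$

Then

$$\Psi(qx,y)=\rho(x)\Psi(x,y),\qquad\Psi(x,\tilde qy)=\rho(y)^{-1}\Psi(x,y).\tag{7}$$

### 2.3 Contours

Let $c\ne0$. By (F2) and (F3), $|\Psi|$ is comparable to $|\Theta|^A$ as $\operatorname{Im}z\to+\infty$ in a sector, and to $|\Theta|^{A-B}$ as $\operatorname{Im}z\to-\infty$. Since $A(A-B)\neq0$, there are nonzero real constants $\kappa_\pm$ with

$$\log|\Psi|=\kappa_\pm\operatorname{Re}h\,\operatorname{Im}h+O(|h|)\qquad\big(\pm\operatorname{Im}h\ge1,\ \ |\operatorname{Re}h|\le C|\operatorname{Im}h|\big).\tag{8}$$

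For $s\in\mathbb R$, take in each plane of $X$ the segment $\operatorname{Re}h=s$, $|\operatorname{Im}h|\le H$, oriented by increasing $\operatorname{Im}h$. Prolong each end by a ray at $45^\circ$, leaning to the side on which $\Psi$ decays. Write $\int_{(s)}\varphi$ for the integral of

$$\varphi\,\frac{dz}j=\varphi\,\frac{dy}{2\pi i\,y}$$

over the union of these $|c|$ contours.

Every integrand below is $\Psi$ times a function that is holomorphic and $O(e^{C|h|})$ for large $|\operatorname{Im}h|$. We take $H$ larger than $|\operatorname{Im}h|$ at every pole. By (8) the integrand has Gaussian decay along the rays and between parallel rays. So the integral converges, does not depend on $H$, and satisfies

$$\int_{(s)}\varphi(q^mx,\tilde q^ny)=\int_{(s+mj-n)}\varphi(x,y),\qquad \Big(\int_{(s')}-\int_{(s)}\Big)\varphi=\sum_{s<\operatorname{Re}h<s'}\operatorname{Res}\,\varphi\,\frac{dy}y\quad(s<s').\tag{9}$$

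### 2.4 The matrix as an operator

Let $V$ be the space with basis $f_l(x)=x^l/(1-x)^B$, $l\in J$. For $f\in V$, the function $\Psi f:=\Psi(x,y)f(x)$ is $\Phi(qx,y)^B$ times a holomorphic function. By (F1), its poles lie among the points $(q^m,\tilde q^n)$ with $n\le0\le m$. In particular it is holomorphic in $\operatorname{Re}h<0$. The precise meaning of (5) is

$$M_{rl}=\int_{(s)}\Psi(x,y)\,y^{r-1-A}f_l(x)\qquad\text{for any }s<0.$$

The contours of [GRW] are those with $s$ just below $-j$, with the ends bent for convergence.

Dividing (4) by $y^A(1-x)^B$ gives

$$K(x,y):=\frac{\rho(x)/\rho(y)-1}{1-y/x}=\sum_{l,r\in J}f_l(x)\,P_{lr}\,y^{r-1-A}.$$

Hence

$$\operatorname{tr}\Omega_\gamma(\tau)=\int_{(s)}\Psi(x,y)K(x,y).\tag{10}$$

Also, $PM$ is the matrix of the operator $T:V\to V$ given by

$$(Tf)(y_0)=\int_{(s)}\Psi(x,y)f(x)K(y_0,y).\tag{11}$$

To read off $P$, put $\beta_t=(-1)^t\binom Bt$ and sum the geometric series in (4). One finds $P_{lr}=\beta_{l+r-A-1}$ if $l,r\le A$, $P_{lr}=-\beta_{l+r-A-1}$ if $l,r>A$, and $P_{lr}=0$ otherwise. Each block has $\pm1$ on its antidiagonal and zeros on one side of it. So $P$ is invertible, and $T$ has matrix $P\,\Omega_\gamma(\tau)P^{-1}$. For $c=0$ we put $T=\mathrm{id}$.

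## 3. Proof of the trace formula

Let $\gamma$ be hyperbolic and $\gamma\tau=\tau$. Then $\tilde q=q$ and $N=(j-1)^2/j$.

**The diagonal.** Let $\Delta\subset X$ be the set where $x=y$. The point with coordinates $(z,m,0)$ lies in $\Delta$ exactly when $z/j-z-m\tau\in\mathbb Z$. So $\Delta$ consists of the points $p_k$. Both coordinates of $p_k$ equal $\mathbf e(\lambda/(1-j))$, where $\lambda=k_1\tau+k_2$.

Multiplying $\lambda$ by $j$ corresponds to $k\mapsto k\gamma$. Therefore $p_k$ and $p_{k'}$ differ by a power of $(q,q)$ exactly when $k-k'\in\mathbb Z^2(1-\gamma)$. In other words, $G_\gamma$ is the set of orbits of $(q,q)$ on $\Delta$.

**The shift.** Choose $s<0$ close to $0$, with no point of $\Delta$ on $\operatorname{Re}h=s$. Let $\Sigma\subset X$ be the strip between $\operatorname{Re}h=s$ and $\operatorname{Re}h=s+j-1$. By (F1), $\Psi$ is holomorphic there. The shift by $(q,q)$ adds $j-1$ to $h$, so $\Sigma$ contains exactly one point of each orbit. The form $\frac{dy/y}{1-y/x}$ has residue $1/(j-1)$ at each point of $\Delta$. By (7) and (9),

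$$\int_{(s)}\Psi K=\int_{(s)}\frac{\Psi(qx,qy)-\Psi(x,y)}{1-y/x}=\Big(\int_{(s+j-1)}-\int_{(s)}\Big)\frac{\Psi}{1-y/x}=\frac1{|j-1|}\sum_{\Delta\cap\Sigma}\Psi=\frac1{\sqrt N}\sum_{\Delta\cap\Sigma}\Theta^A\Phi^B.\tag{12}$$

**The values.** By (6), $\Phi$ is constant on every orbit other than that of $(1,1)$, so it equals $F^+_\gamma(k)$ there. The orbit of $(1,1)$ meets $\Sigma$ in $(1,1)$ if $j>1$, and in $(q,q)$ if $j<1$. In both cases $\Phi=\varepsilon^{1/2}=F^+_\gamma(0)$ at that point.

The function $\Theta$ is constant on every orbit. At $p_k$ we have $z/j-z=\lambda$ and $z=(1-j)\lambda/N$. Let $\tau'$ be the other fixed point, so that $N+2-2j=j^{-1}-j=c(\tau'-\tau)$. The argument of $\mathbf e$ in (3) is then

$$\frac{\lambda}{2N}\big(c\lambda+k_1(N+2-2j)\big)+\frac{k_2-k_1k_2}2=\frac{c(k_1\tau+k_2)(k_1\tau'+k_2)}{2N}+\frac{k_2-k_1k_2}2 .$$

Since $c\tau\tau'=-b$ and $c(\tau+\tau')=a-d$, this gives $\Theta(p_k)=\langle k\rangle_\gamma$. Now (10) and (12) prove part (b) for $B>0$. ∎

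## 4. Proof of the cocycle relation

We describe $Tf$ by a pair of difference equations, and then show that solutions of these equations can be composed.

Call a meromorphic function on $X$ *tame* if:

- its poles lie among the points $(q^m,\tilde q^n)$ with $m>n$; and
- for each fixed $m,n$ in (1), it grows at most exponentially as $z\to\infty$ in any vertical strip.

The function $\Psi$ is tame by (F1) and (8). When $c=0$ it is a rational function of $\mathbf e(z)$, so (8) is not needed.

**Lemma.** *For every $f\in V$ there is a tame function $U$ with*

$$U(qx,y)-U(x,y)=-\Psi(x,y)f(x),\tag{13}$$

$$\rho(y)\,U(x,\tilde qy)-U(x,y)=(Tf)(y).\tag{14}$$

*Proof.* Suppose $c\ne0$. Let $(x_0,y_0)\in X$ be a point at which $h=h_0$ has negative real part. Define

$$U(x_0,y_0)=\int_{(s)}\frac{\Psi(x,y)f(x)}{1-y/y_0},\qquad \operatorname{Re}h_0-j<s<\operatorname{Re}h_0 .$$

The denominator vanishes exactly at the points $(q^mx_0,y_0)$, where $h=h_0+mj$. So the integral does not depend on $s$ in the given range, and $U$ is holomorphic in $\operatorname{Re}h<0$.

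*The equations.* Replacing $y_0$ by $\tilde qy_0$ replaces $s$ by $s-1$. By (9) and (7),

$$U(x_0,\tilde qy_0)=\int_{(s)}\frac{\Psi(x,y)f(x)}{\rho(y)\,(1-y/y_0)}.$$

Multiply by $\rho(y_0)$ and subtract $U(x_0,y_0)$. The result is (11), which proves (14).

If $\operatorname{Re}h_0<-j$, replacing $x_0$ by $qx_0$ keeps the integrand and replaces $s$ by $s+j$. The contour crosses only the pole at $(x_0,y_0)$, with residue $-\Psi(x_0,y_0)f(x_0)$. This proves (13) there. We use (13) to continue $U$ meromorphically to all of $X$:

$$U(x,y)=U(q^{-t}x,y)-\sum_{r=1}^t(\Psi f)(q^{-r}x,y).\tag{15}$$

Equation (14) persists by analytic continuation.

*Tameness.* The poles of $\Psi f$ are points $(q^m,\tilde q^n)$ with $m\ge n$. So (15), with $t$ large, shows that those of $U$ have $m>n$.

By (15) it suffices to bound $U$ when $\operatorname{Re}h_0$ is negative and bounded. Take $s=\operatorname{Re}h_0-j/2$ and $H=|\operatorname{Im}h_0|+1$. The contour stays at a fixed distance from the zeros of $1-y/y_0$, so $|1-y/y_0|^{-1}$ is uniformly bounded on it. By (8), $\log|\Psi f|\le CH$ on the vertical segments. At height $H+t$ on the rays, $\log|\Psi f|\le C(H+t)-|\kappa_\pm|t^2$. Hence $U=O(He^{CH})$, as required.

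*The case $c=0$.* Here $X$ consists of the points $(q^ty,y)$ with $t\in\mathbb Z$, and $\Psi(y,y)=1$. Put $U(y,y)=0$ and extend $U$ by (13). Thus $U(q^ty,y)$ equals $-\sum_{0\le r<t}(\Psi f)(q^ry,y)$ for $t\ge0$, and $\sum_{t\le r<0}(\Psi f)(q^ry,y)$ for $t<0$. These are rational functions of $y$, and the location of the poles of $\Psi f$ shows that $U$ is tame. By (13) and (7), the left side of (14) is unchanged under $x\mapsto qx$. At $x=qy$ it equals $f(y)$. ∎

**Proof of part (a).** Put $\tau_1=\tau$, $\tau_2=\gamma'\tau$, $\tau_3=\gamma\gamma'\tau$ and $q_i=\mathbf e(\tau_i)$. Use the subscripts $12$, $23$, $13$ for the objects attached to $(\gamma',\tau_1)$, $(\gamma,\tau_2)$, $(\gamma\gamma',\tau_1)$. Then $j_{13}=j_{23}j_{12}$. Consider the triples

$$(x_1,x_2,x_3)=\big(q_1^{m_1}\mathbf e(z),\ q_2^{m_2}\mathbf e(z/j_{12}),\ q_3^{m_3}\mathbf e(z/j_{13})\big).$$

Each $x_i$ determines $z$ modulo the same group

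$$\mathbb Z\tau_1+\mathbb Z=j_{12}(\mathbb Z\tau_2+\mathbb Z)=j_{13}(\mathbb Z\tau_3+\mathbb Z).$$

So $x_3$ determines $x_1$ and $x_2$ up to powers of $q_1$ and $q_2$. The quotients (2) telescope, and by (F2) so do the functions $\Theta$. Therefore

$$\Psi_{13}(x_1,x_3)=\Psi_{23}(x_2,x_3)\,\Psi_{12}(x_1,x_2).\tag{16}$$

Let $f\in V$ and $g=T_{12}f$. Apply the Lemma to obtain $U_{12}$ and $U_{13}$ for $f$, and $U_{23}$ for $g$. Put

$$E=\Psi_{23}(x_2,x_3)\,U_{12}(x_1,x_2)+U_{23}(x_2,x_3)-U_{13}(x_1,x_3).$$

By (7), (13), (14) and (16):

- the shift $x_1\mapsto q_1x_1$ changes $E$ by $(\Psi_{13}-\Psi_{23}\Psi_{12})f(x_1)=0$;
- the shift $x_2\mapsto q_2x_2$ changes $E$ by $\Psi_{23}\,g(x_2)-\Psi_{23}\,g(x_2)=0$.

So $E$ is a meromorphic function of $x_3\in\mathbb C^\times$ alone. By (7) and (14), it satisfies

$$\rho(x)E(q_3x)-E(x)=(T_{23}T_{12}f-T_{13}f)(x)\in V.\tag{17}$$

*$E$ is a Laurent polynomial.* If $x_3\notin q_3^{\mathbb Z}$, then also $x_2\notin q_2^{\mathbb Z}$, so by tameness no term of $E$ has a pole. If $x_3=q_3^m$, compute $E$ near the triple $(q_1^m,q_2^m,q_3^m)$, where again no term has a pole. So $E$ is holomorphic on $\mathbb C^\times$. Exponential growth in the strip $0\le\operatorname{Re}z\le j_{13}$ means polynomial growth as $x_3\to0$ or $\infty$. Liouville's theorem gives the claim.

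*$E$ is zero.* Suppose not, and let $u\le v$ be its lowest and highest exponents. By (17), every exponent of

$$(-x)^AE(q_3x)-(1-x)^BE(x)$$

lies in $J$. Since $A\neq0$, the lowest exponent of this Laurent polynomial is $u+\min(A,0)$. Since $A\ne B$, the highest is $v+\max(A,B)$. The definition of $J$ now forces $u>0\ge v$, a contradiction.

Hence (17) gives $T_{13}=T_{23}T_{12}$. Conjugating by $P$ proves part (a) for $B>0$. ∎

**Remark.** The trace formula involves only real $\tau$. In [GRW] the cocycle relation is also proved at real points first, and is then carried to the cut plane by the identity theorem. That last step applies here unchanged.

## 5. Negative $B$

By (F2), $\Theta$ is invariant under $(x,y)\mapsto(q/x,\tilde q/y)$, and

$$\Psi_{A,B}(x,y)=\Psi_{A-B,-B}(q/x,\tilde q/y).$$

This is the symmetrisation by which [GRW] pass from $B<0$ to $B>0$, and it is the reason for the definition $\Omega_{A,B,\gamma}=\Omega_{A-B,-B,\gamma}$. The condition $AB(A-B)\ne0$ is preserved, so part (a) is immediate.

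At the point $p_k$, with $k\ne0$ in $G_\gamma$, the same identity reads

$$\langle k\rangle_\gamma^A\,F^-_\gamma(k)^B=\langle -k\rangle_\gamma^{A-B}\,F^+_\gamma(-k)^{-B}.$$

This also holds for $k=0$, where both sides equal $\varepsilon^{-B/2}$. Summing over $k$ gives part (b), and the proof of the Theorem is complete. ∎

**The version with $F^+$.** The computation (12) does not use the sign of $B$. So for $B<0$ too, the formula as printed in [GRW], with $F^+$, is a correct evaluation of the scalar integral $\int_{(s)}\Psi K$ for small $s<0$. However, it is not in general the trace of any matrix cocycle.

To see this, take $(A,B)=(-1,-2)$, $\gamma=\left(\begin{smallmatrix}3&-1\\1&0\end{smallmatrix}\right)$ and $\tau=\varepsilon=(3+\sqrt5)/2$. By the Theorem, the $2\times2$ matrix $W=\Omega_{1,2,\gamma}(\tau)$ has trace $\varepsilon$, and the $F^+$ sum for $\gamma^n$ equals

$$\operatorname{tr}W^n-\frac{\varepsilon^n-\varepsilon^{-n}}{\varepsilon^{n/2}-\varepsilon^{-n/2}}=\operatorname{tr}W^n-\varepsilon^{n/2}-\varepsilon^{-n/2}.$$

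Suppose this were the trace of the $n$-th power of a fixed matrix for all $n\ge1$. Then $\varepsilon^{1/2}$ and $\varepsilon^{-1/2}$ would be the eigenvalues of $W$, giving $\operatorname{tr}W=\sqrt5\ne\varepsilon$. So for $B<0$ the trace formula has to be read with $F^-$.
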